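\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\bY{\mathbf{Y}}
\newcommand\bm{\mathbf{m}}
\newcommand\bu{\mathbf{u}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Anti-concentration of elementary symmetric polynomials]{Anti-concentration of elementary symmetric polynomials of every degree in independent complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e_k$ be the $k$th elementary symmetric polynomial of $n$ i.i.d.\ complex random variables. Michelen and Vu conjectured that $e_k$ is unlikely to be exponentially small when $k=o(n)$. We prove this for every law. For degrees proportional to $n$ as well, and assuming only a fractional moment, we show that $|e_k|$ typically agrees with the best Cauchy estimate up to a quasi-polynomial factor. There is exactly one exception: the variables take two opposite values and $k=n/2$. We also extend the Hal\'asz--Sz\'ekely law of large numbers from positive to complex variables, and show that the zeros of high derivatives of a polynomial with independent roots avoid a prescribed point.
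\end{abstract}

\maketitle

\section{Introduction}

Take a probability measure $\mu$ on $\C$, draw $X_1,X_2,\ldots$ independently from it, and form
\[
P_n(z)=\prod_{i=1}^n(z-X_i).
\]
Pemantle and Rivin \cite{PR} predicted that the critical points of $P_n$ are asymptotically distributed according to $\mu$, and Kabluchko \cite{Kab} proved it. Byun, Lee and Reddy \cite{BLR} treated the $k$th derivative for fixed $k$, and Michelen and Vu \cite{MV} allowed $k\le \log n/(5\log\log n)$. The derivatives are governed by elementary symmetric polynomials:
\begin{equation}\label{eq:deriv}
\frac{P_n^{(k)}(z)}{k!\,P_n(z)}=e_k(Y_1,\ldots,Y_n):=\sum_{i_1<\cdots<i_k}Y_{i_1}\cdots Y_{i_k},\qquad Y_i=\frac1{z-X_i}.
\end{equation}
The difficulty is to rule out cancellation in this sum. From now on $\bY=(Y_1,\ldots,Y_n)$ consists of independent copies of an arbitrary complex random variable $Y$. Michelen and Vu conjectured \cite[Conjecture 4.1]{MV} that if $Y$ is non-degenerate, then
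\begin{equation}\label{eq:conj}
\P\big(|e_k(\bY)|\le e^{-\varepsilon n}\big)\to0\qquad\text{for all }k=o(n)\text{ and }\varepsilon>0.
\end{equation}

They obtained \eqref{eq:conj} in their range of $k$ from a general inequality of Meka, Nguyen and Vu \cite{MNV}. The general theory is now optimal for fixed degree \cite{Gre}, but bounds of that type cannot pass degrees of order $\log n$ \cite[Section 1]{ANP}. Angst, Nguyen and Poly \cite{ANP} reached $k=o(n/\log n)$ for laws with a component of positive local dimension. Zhu \cite{Zhu} then proved that the zeros of $P_n^{(k)}$ converge to $\mu$ almost surely for all $\mu$ and all $k=o(n)$; see also Jalowy \cite{Jal}. Zhu's argument goes around \eqref{eq:conj}: it averages over $z$, works with blocks of consecutive derivatives, and handles measures on polar sets by a removability theorem. To our knowledge the conjecture itself has remained open.

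We prove it, and we allow $k$ to be proportional to $n$. In that range there is an obstruction. Say that we are in the \emph{exceptional case} if $Y$ takes exactly two values $a,-a$ and $n=2k$. Reversing the coefficients of $\prod_i(1+Y_iw)$ then shows that $e_k(\bY)=0$ whenever $-a$ occurs an odd number of times, an event whose probability tends to $1/2$. There is no other obstruction.

\begin{theorem}\label{thm:conj}
Let $Y$ be any complex random variable, let $r>0$, and suppose that $\limsup k/n<\P(|Y|\ge r)$. Outside the exceptional case,
\[
\P\Big(|e_k(\bY)|\le (r/4)^k\,e^{-(\log n)^9}\Big)\to0 .
\]
In particular, \eqref{eq:conj} holds whenever $Y$ is not almost surely zero.
\end{theorem}

We can also identify the true size of $e_k(\bY)$. For $y\in\C^n$ put
\[
F_y(w)=\prod_{i=1}^n(1+y_iw)=\sum_k e_k(y)w^k,\qquad
H_k(y)=\inf_{\Gamma}\ \max_{w\in\Gamma}\left|\frac{F_y(w)}{w^k}\right| .
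\]
The infimum is over \emph{loops}, meaning closed curves in $\C\setminus\{0\}$ with non-zero winding number about $0$. Thus $H_k$ is the height of the best contour in Cauchy's formula for $e_k$, as in the saddle-point method \cite[Chapter 5]{dB}. For a given $y$ this bound may be far from the truth. For random $y$ it is not.

\begin{theorem}\label{thm:sharp}
Suppose that $\E|Y|^\alpha<\infty$ for some $\alpha>0$ and that $\limsup k/n<\P(Y\ne0)$. Outside the exceptional case, with probability tending to one,
\[
e^{-(\log n)^9}H_k(\bY)\le|e_k(\bY)|\le n^{C}H_k(\bY),
\]
where $C$ is an absolute constant.
\end{theorem}

The growth of $e_k(\bY)$ for $k\sim tn$ is an old question. Hal\'asz and Sz\'ekely \cite{HS} proved a law of large numbers for non-negative $Y$, and M\'ori and Sz\'ekely \cite{MS} studied random signs. Major \cite{Maj} obtained the limiting behavior, including fluctuations, under conditions that hold generically. For rotationally invariant $\mu$, the zeros of $P_n^{(k)}$ in this regime were recently described by O'Rourke \cite{OR} and Jalowy \cite{Jal}. Our lower bound gives the law of large numbers with no positivity, symmetry or genericity.

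\begin{theorem}\label{thm:lln}
Suppose that $\E\log(1+|Y|)<\infty$ and that $k/n\to t$ with $0<t<\P(Y\neq0)$. Outside the exceptional case,
\[
\frac1n\log|e_k(\bY)|\to\Lambda(t):=\inf_\Gamma\ \max_{w\in\Gamma}\big(\E\log|1+wY|-t\log|w|\big)
\]
in probability, and $\Lambda(t)$ is finite.
\end{theorem}

Since no regularity of $Y$ is assumed, these results apply in \eqref{eq:deriv} at a prescribed point $z$, and not merely at almost every point.

\begin{corollary}\label{cor:zeros}
Let $z$ be a point that is not an atom of $\mu$, and let $0\le k=k(n)\le n$. Exclude the case in which $\mu$ is supported on two points, $z$ is their midpoint and $n=2k$. Then $\P(P_n^{(k)}(z)=0)\to0$. If moreover $\int|z-x|^{-\alpha}d\mu(x)<\infty$ for some $\alpha>0$ and $\limsup k/n<1$, then with probability tending to one $P_n^{(k)}$ has no zero within distance $e^{-(\log n)^{10}}$ of $z$.
\end{corollary}

Here is an outline of the proof. The coefficient $e_k(y)$ may vanish, but the coefficients obtained by leaving out one entry of $y$ cannot all be small. An exact identity, integrated along a path from $0$ to $\infty$, shows that the largest of them is comparable to $H_k(y)$. Call an entry a \emph{witness} if its removal restores the expected size. When $e_k$ is abnormally small, a witness is essentially determined by the other entries, because it has to produce the cancellation.

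One witness is no contradiction. However, a random sample is unlikely to contain many separated entries, each determined by the rest. We show that a small $e_k$ typically comes with a run of $L$ small consecutive coefficients, and that such a run forces $L$ separated witnesses. The latter is a stable form of a consequence of the Mason--Stothers theorem \cite{Sto}: a polynomial with a long gap among its coefficients has many distinct roots. This settles laws with infinite support. For finite support we combine a linear recurrence with Szemer\'edi's theorem, and this is where the exceptional case appears.

Some ingredients have precedents. Exposing one variable at a time is the method of \cite{ANP}, blocks of small coefficients occur in \cite{Zhu}, and leave-one-out identities occur in \cite{Jal}. Szemer\'edi's theorem was applied to zeros of recurrences by B\'ezivin \cite{Bez} and Methfessel \cite{Met}.

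\subsection{Notation}
Put $\C^*=\C\setminus\{0\}$. For $y\in\C^n$, we write $y^{(i)}$ for $y$ with its $i$th entry deleted, $(y,c)$ for $y$ with $c$ appended, and $\Pi_k(y)$ for the product of the $k$ largest $|y_i|$. We set $e_j(y)=0$ for $j\notin[0,n]$, so that always
\begin{equation}\label{eq:basic}
e_j(y)=e_j(y^{(i)})+y_i\,e_{j-1}(y^{(i)}).
\end{equation}
The letter $C$ denotes absolute constants. We write $a\lesssim b$ if $a\le n^Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. A \emph{tiling of mesh $\sigma$} divides $\C^*$ into sets which, in the coordinate $\log w$, form a square grid with side length in $[\sigma/2,\sigma]$.

\section{Proof of the main results}

We need three lemmas. The first is deterministic. Define
\[
M_k(y)=\max\big\{|e_k(y)|,\ |e_k(y^{(1)})|,\ldots,|e_k(y^{(n)})|\big\}.
\]

\begin{lemma}\label{lem:det}
Let $n\ge2$, $y\in(\C^*)^n$ and $k\in\mathbb Z$.
\begin{enumerate}
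\item[(a)] $H_k(y)\asymp M_k(y)$.
\item[(b)] $H_k(y,c)\asymp\max\{H_k(y),|c|H_{k-1}(y)\}$ for all $c\in\C^*$.
\item[(c)] $H_k(y)\ge4^{-k}\Pi_k(y)$ for $0\le k\le n$.
\item[(d)] For $1\le k\le n$ we have $H_k(y)\lesssim\max_i|y_i|\cdot H_{k-1}(y)$. If at least $k+\eta n$ entries have modulus at least $r$, where $\eta,r>0$, then $H_{k-1}(y)\le n^{C/\eta}r^{-1}H_k(y)$.
\end{enumerate}
\end{lemma}

The second is the main estimate, proved in Section \ref{sec:anti}. Let $H_k^\flat(y)$ be the minimum of $H_j(y')$, where $y'$ is obtained from $y$ by deleting at most $(\log n)^2$ entries and $\max\{0,k-(\log n)^2\}\le j\le k$.

\begin{lemma}\label{lem:anti}
Let $Y\ne0$ almost surely and let $0<\eta<1$. Uniformly over $0\le k\le(1-\eta)n$ outside the exceptional case,
\[
\P\big(|e_k(\bY)|\le e^{-(\log n)^8}H_k^\flat(\bY)\big)\to0 .
\]
\end{lemma}

\begin{lemma}\label{lem:cont}
Suppose that $\E\log(1+|Y|)<\infty$ and $0<t<\P(Y\ne0)$. Then $\Lambda(t)$ is finite, and almost surely the following holds. Whenever $y'$ is obtained from $\bY$ by deleting $o(n)$ entries and $j/n\to t$, we have $n^{-1}\log H_j(y')\to\Lambda(t)$.
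\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:conj}, \ref{thm:sharp} and \ref{thm:lln}]
Zero entries affect neither $e_k$ nor $H_k$. Condition on the number $n'$ of non-zero entries of $\bY$. In each theorem there is an $\eta>0$ with $k\le(1-\eta)n'$ with probability $1-o(1)$. If $\P(Y=0)>0$, then also $\P(n'=2k)\to0$. So Lemma \ref{lem:anti} applies to the non-zero entries. With probability $1-o(1)$, it gives
\begin{equation}\label{eq:low}
|e_k(\bY)|\ge e^{-(\log n)^8}H_j(y')
\end{equation}
for some $j$ with $\max\{0,k-(\log n)^2\}\le j\le k$, and some $y'$ obtained by deleting the zeros and at most $(\log n)^2$ other entries.

In Theorem \ref{thm:conj}, with probability $1-o(1)$ every such $y'$ has at least $k$ entries of modulus at least $r$. Lemma \ref{lem:det}(c) then gives $H_j(y')\ge(r/4)^j\ge(r/4)^ke^{-O((\log n)^2)}$, as required.

In Theorem \ref{thm:sharp}, the upper bound is Lemma \ref{lem:det}(a). For the lower bound, fix $r>0$ with $\limsup k/n<\P(|Y|\ge r)$. With probability $1-o(1)$ we have $\max_i|Y_i|\le n^{2/\alpha}$, and both parts of Lemma \ref{lem:det}(d) show that consecutive terms of $H_0(y'),\ldots,H_k(y')$ differ by factors $n^{O(1)}$. Reinserting the deleted entries by Lemma \ref{lem:det}(b) gives $H_k(\bY)\le n^{O((\log n)^2)}H_j(y')$. Now use \eqref{eq:low}.

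Theorem \ref{thm:lln} follows from \eqref{eq:low}, Lemma \ref{lem:det}(a) and Lemma \ref{lem:cont}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:zeros}]
Take $Y=(z-X_1)^{-1}$. For $k\le n/2$ the first assertion follows from \eqref{eq:deriv} and Lemma \ref{lem:anti}. For $k>n/2$ use $e_k(y)=y_1\cdots y_n\,e_{n-k}(1/y_1,\ldots,1/y_n)$. For the second assertion, expand
\[
\frac{P_n^{(k)}(z+w)}{k!\,P_n(z)}=\sum_{j\ge0}\binom{k+j}{j}e_{k+j}(\bY)w^j .
\]
By Lemma \ref{lem:det}(a),(d) and Theorem \ref{thm:sharp}, with probability $1-o(1)$ the coefficient of $w^j$ is at most $n^{O(j)}e^{(\log n)^9}|e_k(\bY)|$ in modulus for all $j\ge1$. The constant term therefore dominates when $|w|\le e^{-(\log n)^{10}}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:det}}

Put $\rho=(10n)^{-4}$ and $B(a)=\{w:|w-a|\le\rho|a|\}$. For $c\in\C^*$ we have
\begin{equation}\label{eq:off}
|1+cw|\ge\tfrac{\rho}{2}\max\{1,|cw|\}\qquad\text{if }w\notin B(-1/c).
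\end{equation}
We first show that a bound on a loop is insensitive to such small discs.

\begin{claim}\label{cl:remez}
Let $F$ be a polynomial of degree at most $n$, let $0\le k\le n$, and let $E$ be a union of at most $n$ discs $B(a)$ with $a\in\C^*$. Let $\Gamma$ be a loop with $|F(w)/w^k|\le b$ on $\Gamma\setminus E$, and let $w_0\in\Gamma$. Then $w_0$ is within distance $|w_0|/(10n)$ of $\Gamma\setminus E$, and $|F(w)/w^k|\le4b$ on $B(w_0)$.
\end{claim}

\begin{proof}
Rescale so that $|w_0|=1$. The loop meets the circle $|w-w_0|=s$ for every $s\in[0,1/(10n)]$. The set of those $s$ for which this circle meets $E$ has measure at most $4n\rho$, which proves the first assertion.

Write $F(w)=c\prod_j(w-z_j)$ and $g(s)=|c|\prod_j(|z_j-w_0|-s)$. Then $|g(s)|\le|F(w)|$ when $|w-w_0|=s$, while $|F|\le g(-\rho)$ on $B(w_0)$. Hence $|g|\le e^{1/10}b$ on all but a fraction $\theta=1/(200n^2)$ of the interval $[-\rho,1/(10n)]$. The Remez inequality \cite[Theorem 5.1.1]{BE} says that on the whole interval this bound worsens by at most the factor $T_n(\frac{1+\theta}{1-\theta})$, where $T_n$ is the Chebyshev polynomial. That factor is at most $(\frac{1+\sqrt\theta}{1-\sqrt\theta})^n\le2$. Finally $|w|^{-k}\le(1-\rho)^{-n}$ on $B(w_0)$.
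\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:det}]
Write $F=F_y$ and $\psi(w)=F(w)/w^k$, and order the entries so that $|y_1|\ge\cdots\ge|y_n|$. By the maximum principle, $H_0=M_0=1$ and $H_n=M_n=|e_n|$. Both $H_k$ and $M_k$ vanish for $k\notin[0,n]$. Define
\[
V(s)=s^{-k}\prod_i\max\{1,s|y_i|\}.
\]
For $0\le k\le n$ we have $\min V=\Pi_k$ and $|\psi(w)|\le2^nV(|w|)$. In particular $H_k\le2^n\Pi_k$.

\emph{Step 1: part (c).} Let $\Gamma$ be a loop. The component of $\C\setminus\Gamma$ containing $0$ is bounded and simply connected. Let $\phi$ map the unit disc conformally onto it, with $\phi(0)=0$ and $\phi'(0)=4s>0$. By Koebe's theorem the image contains $\{|w|<s\}$, and by Schwarz's lemma $|\phi^{-1}(w)|\le|w|/s$ there. The holomorphic function $F(\phi(z))(z/\phi(z))^k$ is bounded by $\max_\Gamma|\psi|$ and equals $(4s)^{-k}$ at $0$. Jensen's formula gives
\[
\max_\Gamma|\psi|\ge(4s)^{-k}\prod_i\max\{1,s|y_i|\}=4^{-k}V(s)\ge4^{-k}\Pi_k .
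\]

\emph{Step 2: the lower bound in (b).} Suppose $|(1+cw)\psi(w)|\le b$ on a loop. By \eqref{eq:off}, both $|\psi|$ and $|cw\psi|$ are at most $2b/\rho$ on the part of the loop outside $B(-1/c)$. Claim \ref{cl:remez} gives $\max\{H_k(y),|c|H_{k-1}(y)\}\le8b/\rho$.

\emph{Step 3: locating a good loop.} Until the end of Step 5, let $0<k<n$ and $E=\bigcup_iB(-1/y_i)$. Let $\Gamma$ be a loop with $|\psi|\le2H_k$. For $w\in\Gamma\setminus E$, \eqref{eq:off} gives
\begin{equation}\label{eq:loc}
V(|w|)\le(2/\rho)^n|\psi(w)|\le(8/\rho)^n\Pi_k .
\end{equation}
Under the hypothesis in the second part of (d), $V(s)\ge(rs)^{\eta n}\Pi_k$ for $s\ge1/r$. By \eqref{eq:loc} and Claim \ref{cl:remez}, all of $\Gamma$ then lies in $|w|\le2(8/\rho)^{1/\eta}/r$. Since $H_{k-1}\le\max_\Gamma|w\psi|$, that part of (d) follows.

In general, $\log V$ is a convex piecewise linear function of $\log s$ with integer slopes, and its set of minimizers is $I=[-\log|y_k|,-\log|y_{k+1}|]$. Therefore
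\begin{equation}\label{eq:grow}
V(s)\ge\Pi_k\,e^{\operatorname{dist}(\log s,\,I)} ,
\end{equation}
and $\log|w|$ is within $O(n\log n)$ of $I$ for all $w\in\Gamma$.

Call the circle $|w|=s$ \emph{flat} if $s|y_k|\ge10n$ and $s|y_{k+1}|\le1/(10n)$. On a flat circle, $|\psi/(y_1\cdots y_k)-1|\le e^{1/10}-1$. As $e_k$ is the mean of $\psi$ over the circle, we have $|e_k|/2\le|\psi|\le2|e_k|$ there.

\emph{Step 4: $M_k\lesssim H_k$.} Fix a tiling of mesh $\sigma=\rho/(100n)$ by closed squares. If $\Gamma$ meets a flat circle, then $|e_k|\le4H_k$. Otherwise $\log|w|$ stays within $O(n\log n)$ of the endpoints of $I$ along $\Gamma$, so $\Gamma$ meets at most $n^C$ squares. On these squares $|\psi|\le8H_k$, by Claim \ref{cl:remez}. Deform $\Gamma$ within them to a closed walk along their sides, and extract a simple cycle winding once around $0$. Cauchy's formula on this cycle gives $|e_k|\lesssim H_k$. Applying this bound to $y^{(i)}$, and then Step 2, gives $|e_k(y^{(i)})|\lesssim H_k(y^{(i)})\lesssim H_k(y)$.

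\emph{Step 5: $H_k\lesssim M_k$.} If a flat circle exists, then $H_k\le2|e_k|$. So assume $|I|\le2\log(10n)$. Let $A(w)=\sum_{j\le k}e_jw^j$, and let $A_i$ be the truncation of $F_{y^{(i)}}$ to degrees at most $k-1$. Then
\[
A'=\sum_iy_iA_i,\qquad (1+y_iw)A_i=A-e_k(y^{(i)})w^k .
\]
Together with $F'/F=\sum_iy_i/(1+y_iw)$, these give the key identity
\begin{equation}\label{eq:key}
w\frac{d}{dw}\left(\frac{A}{F}\right)=-\frac1{\psi(w)}\sum_{i=1}^ne_k(y^{(i)})\frac{y_iw}{1+y_iw}.
\end{equation}
The function $A/F$ equals $1$ at $0$ and vanishes at $\infty$.

Call a square \emph{high} if it contains a point outside $E$ with $|\psi|\ge H_k/5$. All squares near $0$ and $\infty$ are high. The remaining squares cannot contain a loop, since Claim \ref{cl:remez} would then give $H_k\le4H_k/5$. By planar duality there is a chain of distinct high squares from $0$ to $\infty$, consecutive ones sharing at least a corner.

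Throughout a high square, $|1+y_iw|\ge\frac\rho4\max\{1,|y_iw|\}$ for every $i$. Hence $|w\psi'/\psi|\le5n/\rho$ there, and $|\psi|$ varies by at most a factor $2$. Using also \eqref{eq:grow}, on a high square we have
\[
|\psi(w)|\ge H_k\max\big\{\tfrac1{10},\ (\rho/8)^ne^{\operatorname{dist}(\log|w|,\,I)}\big\}.
\]
Thus the sum of $\max|\psi|^{-1}$ over all high squares is $\lesssim1/H_k$. By \eqref{eq:key}, the oscillation of $A/F$ on a high square is $\lesssim M_k\max|\psi|^{-1}$. Summing along the chain gives $1\lesssim M_k/H_k$, and (a) is proved.

\emph{Step 6: the remaining bounds.} By \eqref{eq:basic} we have $M_k(y,c)\le M_k(y)+|c|M_{k-1}(y)$. By \eqref{eq:basic} and $ke_k=\sum_iy_ie_{k-1}(y^{(i)})$ we have $M_k\le(n+1)|y_1|M_{k-1}$ for $k\ge1$. In view of (a), these are the upper bound in (b) and the first part of (d).
\end{proof}

\subsection{Proof of Lemma \ref{lem:cont}}

Let $\nu$ be the law of $Y$ and $\nu_n=n^{-1}\sum_i\delta_{y_i'}$. Almost surely, whatever entries are deleted, $\nu_n\to\nu$ weakly and $\log(1+|x|)$ is uniformly integrable with respect to $(\nu_n)$. Put
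\[
U_n(w)=\int\log|1+wx|\,d\nu_n(x),\qquad U(w)=\E\log|1+wY| .
\]
Truncating the logarithm from below shows that $U$ is upper semicontinuous and that $\limsup U_n(w_n)\le U(w)$ whenever $w_n\to w$. Applied on a fixed loop, this gives $\limsup n^{-1}\log H_j(y')\le\Lambda(t)$. Lemma \ref{lem:det}(c) now shows that $\Lambda(t)$ is finite.

Conversely, suppose that along a subsequence $U_n(w)-(j/n)\log|w|\le\lambda$ on loops $\Gamma_n$. We must show that $\lambda\ge\Lambda(t)$. Choose $w_n\in\Gamma_n$ with $U(w_n)-t\log|w_n|\ge\Lambda(t)$. For $0<r\le1/2$ define the continuous function
\[
g_r(z)=\frac1r\int_0^r\log\big||1+z|-s|z|\big|\,ds .
\]
It satisfies $\log\max\{|1+z|,r|z|\}-C\le g_r(z)\le\log(1+2|z|)$. For each $s\le r$ the loop $\Gamma_n$ contains a point $w$ with $|w-w_n|=s|w_n|$, and there $|1+wx|\ge\big||1+w_nx|-s|w_nx|\big|$. Averaging over $s$ gives
\begin{equation}\label{eq:avg}
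\int g_r(w_nx)\,d\nu_n(x)\le\lambda+\frac jn\log\big((1+r)|w_n|\big).
\end{equation}
Now $g_{1/2}(z)\ge\log\max\{1,|z|\}-C$ and $0<t<\nu(\C^*)$. So \eqref{eq:avg} keeps $|w_n|$ bounded away from $0$ and $\infty$, and we may assume $w_n\to w_0\in\C^*$. Semicontinuity gives $U(w_0)-t\log|w_0|\ge\Lambda(t)$. In \eqref{eq:avg}, let $n\to\infty$ and then $r\to0$, applying Fatou's lemma to $g_r(w_0x)-\log|1+w_0x|\ge-C$. The result is $U(w_0)\le\lambda+t\log|w_0|$, so $\lambda\ge\Lambda(t)$. \qed

\section{Anti-concentration of elementary symmetric polynomials}\label{sec:anti}

This section proves Lemma \ref{lem:anti}. Throughout, $\nu$ is the law of $Y$, $n$ is large, $0\le k\le(1-\eta)n$, and
\[
\tau=e^{-(\log n)^4},\qquad\delta=\tau^2,\qquad\xi=e^{-(\log n)^7}.
\]
Partition $\C^*$ into \emph{cells} by a tiling of mesh $\delta$. Two points $x,x'$ of a cell satisfy $|x-x'|\le2\delta|x|$. Let $\cR$ be the set of cells contained in $\{|x|\ge\delta\}$. For $a,b\in\C$, let
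\[
\cN(a,b)=\big\{x\in\C^*:\ |a+bx|<\tfrac\delta{10}\max\{|a|,|bx|\}\big\}.
\]
This set is empty if $ab=0$. Otherwise it lies in the cell of $-a/b$ and its neighbors. In either case it meets at most nine cells.

\subsection{Runs and witnesses}

Let $1\le L\le(\log n)^2$ be an integer and $y\in(\C^*)^{n-L}$. Abbreviate $H_j=H_j(y)$ and $v_{i,j}=e_j(y^{(i)})$. Put
\[
J=\{j:\max(0,k-L)\le j\le k\},\qquad T=\xi\min_{j\in J}H_j>0 .
\]
We say that $y$ has a \emph{run} if $|e_j(y)|\le T$ for all $j\in J$. As $e_0=H_0=1$, this forces $k>L$. The entry $y_i$ is a \emph{witness} if $|v_{i,j}|\ge\tau H_j$ for some $k-L<j\le k$. It is \emph{predictable} if $y_i\in\cN(v_{i,k},v_{i,k-1})$; this set depends only on the other entries.

\begin{lemma}\label{lem:many}
If $y$ has a run, then its witnesses occupy at least $L$ cells.
\end{lemma}

\begin{proof}
Suppose they occupy $s<L$ cells, and choose a point $c_1,\ldots,c_s$ in each. Put $y^+=(y,c_1,\ldots,c_s)$. For $S\subset\{1,\ldots,s\}$ write $c_S=\prod_{a\in S}c_a$, and let
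\[
\Xi=\max_S|c_S|H_{k-|S|}>0 .
\]
By Lemma \ref{lem:det}(a),(b), we have $M_k(y^+)\ge n^{-CL}\Xi$. We now bound each term in the definition of $M_k(y^+)$.

First, $e_k(y^+)=\sum_Sc_Se_{k-|S|}(y)$ has modulus at most $2^s\xi\Xi$. The same bound holds after deleting some $c_a$. Deleting an entry $y_i$ that is not a witness leaves $\sum_Sc_Sv_{i,k-|S|}$, of modulus at most $2^s\tau\Xi$.

Finally, deleting a witness $y_i$ in the cell of $c_a$ leaves $\sum_{S\not\ni a}c_S\,e_{k-|S|}(y^{(i)},c_a)$. By \eqref{eq:basic},
\[
e_j(y^{(i)},c_a)=e_j(y)+(c_a-y_i)v_{i,j-1},\qquad|y_iv_{i,j-1}|\le2M_j(y)\lesssim H_j .
\]
So this sum is $\lesssim2^s(\xi+\delta)\Xi$. Altogether $M_k(y^+)\lesssim2^s\tau\Xi$. This is a contradiction, because $\tau$ is eventually smaller than $n^{-CL}$ for any fixed $C$.
\end{proof}

\begin{lemma}\label{lem:pred}
Suppose that $y$ has a run and that $H_{j-1}\le\tau^{-1/2}H_j$ for $k-L<j\le k$. If a cell contains a witness, then it belongs to $\cR$ and every entry of $y$ in it is predictable.
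\end{lemma}

\begin{proof}
Let $|v_{i,j}|\ge\tau H_j$ with $k-L<j\le k$. By \eqref{eq:basic} and Lemma \ref{lem:det}(a),
\[
\tau H_j\le\xi H_j+n^C|y_i|\tau^{-1/2}H_j .
\]
Hence $|y_i|>2\delta$, and the cell belongs to $\cR$.

If $y_l$ is another entry in this cell, let $y''$ be $y$ with both entries deleted. Then $v_{i,j}-v_{l,j}=(y_l-y_i)e_{j-1}(y'')$, and
\[
|y_le_{j-1}(y'')|\le2M_j(y^{(i)})\lesssim H_j(y^{(i)})\lesssim H_j .
\]
Thus every entry $y_l$ in the cell satisfies $|v_{l,j}|\ge\tau H_j/2\ge\tau T/(2\xi)$.

For $j\le j'<k$, \eqref{eq:basic} gives $|v_{l,j'+1}|\ge\delta|v_{l,j'}|-T$. This is at least $\delta|v_{l,j'}|/2$ as long as $|v_{l,j'}|\ge2T/\delta$. Since $(\delta/2)^L\tau/(2\xi)>10/\delta$, induction gives $|v_{l,k}|>10T/\delta$. Therefore
\[
|v_{l,k}+y_lv_{l,k-1}|=|e_k(y)|\le T<\tfrac\delta{10}|v_{l,k}| . \qedhere
\]
\end{proof}

\subsection{Laws with infinite support}

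We measure the effective number of occupied cells by
\[
D=\sum_{Q\in\cR}\min\{1,n\nu(Q)\}\le n,\qquad\text{and set}\qquad L=\lfloor(\log D)^2\rfloor,\quad m=n-L .
\]
Any fixed number of points of the support in $\C^*$ have separated compact neighborhoods, and each of these eventually contributes at least $1$ to $D$. Hence $D\to\infty$. Let $G=(Y_1,\ldots,Y_m)$.

\begin{claim}\label{cl:norun}
The probability that $G$ has a run tends to zero, uniformly in $k$.
\end{claim}

\begin{proof}
Fix $r>0$ with $\P(|Y|\ge r)>1-\eta/4$. With probability $1-o(1)$, at least $k+\eta m/2$ entries of $G$ have modulus at least $r$. Lemma \ref{lem:det}(d) then supplies the second hypothesis of Lemma \ref{lem:pred}.

Let $N_Q$ be the number of entries of $G$ in the cell $Q$. With probability at least $1-1/D$,
\begin{equation}\label{eq:occ}
N_Q\ge\frac{m\nu(Q)}{16\log D}\qquad\text{for every occupied }Q\in\cR .
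\end{equation}
Indeed, this is automatic when $m\nu(Q)\le16\log D$. There are at most $D$ other cells in $\cR$, and for each of them Chernoff's bound gives $\P(N_Q<m\nu(Q)/2)\le D^{-2}$.

Write $Q(x)$ for the cell containing $x$, and consider
\[
W=\sum_{i=1}^m\frac{\mathbf 1\{Y_i\text{ is predictable}\}}{m\,\nu(Q(Y_i))}.
\]
Given the other entries, $Y_i$ can be predictable only in nine specified cells, and each of them contributes at most $1/m$ to the expectation of the $i$th term. So $\E W\le9$.

On the other hand, if $G$ has a run and the two likely events above occur, then Lemmas \ref{lem:many} and \ref{lem:pred} together with \eqref{eq:occ} give $W\ge L/(16\log D)$. By Markov's inequality this has probability at most $144(\log D)/L=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti} for infinite support]
Let $Z_1,\ldots,Z_L$ be independent of each other and of $G$, with law
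\[
\nu^*=\frac1D\sum_{Q\in\cR,\ \nu(Q)>0}\min\{1,n\nu(Q)\}\,\nu(\,\cdot\mid Q).
\]
Then $|Z_a|\ge\delta$, every cell has $\nu^*$-measure at most $1/D$, and $f=d\nu^*/d\nu\le n/D$.

Consider an event that is symmetric in $N\ge n/2$ independent samples from $\nu$. Replacing one of them by a sample from $\nu^*$ changes its probability by at most
\[
\E\Big|\frac1N\sum_{i=1}^Nf(Y_i)-1\Big|\le\Big(\frac{\E f(Y)^2}{N}\Big)^{1/2}\le\Big(\frac2D\Big)^{1/2}.
\]
The event in Lemma \ref{lem:anti} is symmetric. Making $L$ replacements, each conditionally on the samples already inserted, changes its probability by at most $L\sqrt{2/D}=o(1)$. So it suffices to prove the lemma with $G_L$ in place of $\bY$, where $G_a=(G,Z_1,\ldots,Z_a)$.

With probability at least $1-9L^2/D$, we have $Z_a\notin\cN(e_j(G_{a-1}),e_{j-1}(G_{a-1}))$ for all $1\le a\le L$ and $k-L<j\le k$. For these $a$ and $j$ it follows that
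\[
|e_j(G_a)|\ge\frac{\delta^2}{10}\max\big\{|e_j(G_{a-1})|,|e_{j-1}(G_{a-1})|\big\}.
\]
Iterating, $|e_k(G_L)|\ge(\delta^2/10)^L\max_{j\in J}|e_j(G)|$. By Claim \ref{cl:norun}, with probability $1-o(1)$ the right side exceeds
\[
(\delta^2/10)^L\,\xi\min_{j\in J}H_j(G)\ge e^{-(\log n)^8}H_k^\flat(G_L). \qedhere
\]
\end{proof}

\subsection{Laws with finite support}

Let $Y$ take the values $a_1,\ldots,a_d\in\C^*$, each with positive probability. Constants in $O(\cdot)$ may now depend on $\nu$, $\eta$ and other fixed parameters. If $d=1$, then $|e_k|=M_k\asymp H_k$ and we are done. So let $d\ge2$.

For a vector of multiplicities $\bm=(m_1,\ldots,m_d)$ with sum $n$, write $e(\bm)$ and $H(\bm)$ for $e_k$ and $H_k$ of the corresponding list. Call $\bm$ \emph{bad} if $|e(\bm)|\le\xi^2H(\bm)$, and \emph{central} if $m_s\ge n\nu(\{a_s\})/2$ for all $s$. Since $H_k^\flat\le H_k$, it suffices to show that the multiplicity vector of $\bY$ is bad with probability $o(1)$. Put $\bu=(1,-1,0,\ldots,0)$.

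\begin{claim}\label{cl:window}
If $\bm$ is central, then $\max_{0\le l\le d+1}|e(\bm+l\bu)|\ge\xi n^{-O(1)}H(\bm)$.
\end{claim}

\begin{proof}
Take $L=d+1$, and let $y$ be the list with $L$ copies of $a_2$ deleted. It occupies fewer than $L$ cells, so by Lemma \ref{lem:many} it has no run. Lemma \ref{lem:det}(b),(d) then gives $\max_{j\in J}|e_j(y)|\ge\xi n^{-O(1)}H(\bm)$. The polynomials $(1+a_1w)^l(1+a_2w)^{L-l}$, for $0\le l\le L$, form a basis of the polynomials of degree at most $L$. So each $e_j(y)$ with $j\in J$ is a linear combination of the $e(\bm+l\bu)$ with bounded coefficients.
\end{proof}

\begin{claim}\label{cl:prog}
Fix an integer $q\ge1$. Uniformly in $k$ outside the exceptional case, the multiplicity vector $\bm$ of $\bY$ satisfies, with probability $1-o(1)$,
\[
\max_{0\le l\le d+1}|e(\bm+l\bu)|\le n^{O(1)}\max_{0\le l<d}|e(\bm+lq\bu)| .
\]
\end{claim}

\begin{proof}
In Cauchy's formula substitute $\zeta=(1+a_1w)/(1+a_2w)$. Put $\beta=a_1/a_2$, and $b_s=(a_s-a_1)/(a_s-a_2)$ for $s\ge3$. The points $0,1,\beta,b_3,\ldots,b_d$ are distinct, and
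\[
e(\bm)=\kappa\operatorname*{Res}_{\zeta=1}\zeta^{m_1}\Omega(\zeta),\qquad
\Omega(\zeta)=(\zeta-1)^{-k-1}(\zeta-\beta)^{k-n-1}\prod_{s\ge3}(\zeta-b_s)^{m_s}.
\]
Here $\kappa$ and $\Omega$ do not change when $\bm$ is shifted by $\bu$. Let $R(\zeta)=(\zeta-1)(\zeta-\beta)\prod_{s\ge3}(\zeta-b_s)$. The derivative of $\zeta^{m_1+1}R\,\Omega$ has no residue. This gives the recurrence $\sum_{l=0}^dc_l\,e(\bm+l\bu)=0$, where
\begin{equation}\label{eq:rec}
\sum_{l=0}^dc_l\zeta^l=R(\zeta)\Big(m_1+1+\sum_{s\ge3}\frac{(m_s+1)\zeta}{\zeta-b_s}-\frac{k\zeta}{\zeta-1}-\frac{(n-k)\zeta}{\zeta-\beta}\Big).
\end{equation}
All $c_l$ are $O(n)$, and $c_d=d-1-m_2$.

Suppose $\bm$ is central, which has probability $1-o(1)$. For bounded $l\ge0$, the recurrence expresses $e(\bm+l\bu)$ through $e(\bm),\ldots,e(\bm+(d-1)\bu)$ with bounded coefficients. Let $\Delta$ be the determinant of the matrix that expresses $(e(\bm+lq\bu))_{0\le l<d}$ in this way. By Cramer's rule, it suffices to show that $|\Delta|\ge n^{-O(1)}$ with probability $1-o(1)$.

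\emph{The law is not supported on two opposite values.} Put $x_s=m_s/n$, $x=(x_1,x_3,\ldots,x_d)$, $t=k/n$ and $h=1/n$. Multiply $\Delta$ by a fixed product of the bounded factors $c_d/n$, taken at shifts of $\bm$, to obtain a polynomial $\mathcal D(x,t,h)$. We show that $\mathcal D(\cdot,t,0)\not\equiv0$ for each $t\in[0,1-\eta]$.

At $h=0$ the recurrence has constant coefficients, with characteristic polynomial
\[
R(\zeta)\big(x_1+\Psi(\zeta)\big),\qquad
\Psi(\zeta)=\sum_{s\ge3}\frac{x_s\zeta}{\zeta-b_s}-\frac{t\zeta}{\zeta-1}-\frac{(1-t)\zeta}{\zeta-\beta}.
\]
If its roots are $\zeta_1,\ldots,\zeta_d$, then Vandermonde's formula gives
\[
\Delta=\prod_{i<j}\frac{\zeta_j^q-\zeta_i^q}{\zeta_j-\zeta_i},
\]
with the quotients read as polynomials. Fix distinct positive $x_3,\ldots,x_d$, and consider $x_1\ne0$ for which the leading coefficient is non-zero. The roots are non-zero. They are the solutions of $\Psi(\zeta)=-x_1$, together with $\zeta=1$ if $t=0$. So $\Delta=0$ only if two roots have ratio $\omega$, where $\omega^q=1$ and $\omega\ne1$.

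If this happened for infinitely many $x_1$, then for some such $\omega$ we would have $\Psi(\omega\zeta)\equiv\Psi(\zeta)$. Multiplication by $\omega$ would then permute the poles of $\Psi$ without fixed points, preserving the coefficients $x_3,\ldots,x_d,-t,-(1-t)$. This forces $d=2$, $t=1/2$ and $\beta=-1$, which we have excluded.

By compactness in $t$, the largest coefficient of $\mathcal D(\cdot,t,h)$ is bounded below for small $h$, uniformly in $t\in[0,1-\eta]$. Now let $g$ be a polynomial in one variable of bounded degree, with a coefficient of modulus at least $\gamma$. Factoring $g$ shows that $|g(j/n)|\ge\gamma n^{-O(1)}$ for all but $O(1)$ integers $j\in[0,n]$. Expose $m_1,m_3,\ldots,m_d$ in turn, and apply this to one variable at a time. Outside an event of probability $o(1)$, each of them is conditionally binomial with variance of order $n$, so it takes any given value with probability $O(n^{-1/2})$. Hence $|\mathcal D(x,t,h)|\ge n^{-O(1)}$ with probability $1-o(1)$.

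\emph{The law is supported on two opposite values and $n\ne2k$.} With $j=m_1$, \eqref{eq:rec} reads
\[
(n-j-1)\,e(\bm+2\bu)=(n-2k)\,e(\bm+\bu)-(j+1)\,e(\bm).
\]
So $\Delta=K_q(j)/\prod_{i=1}^{q-1}(n-j-i)$, where $K_0=0$, $K_1=1$ and
\[
K_{l+1}=(n-2k)K_l+(j+l)(j+l-n-1)K_{l-1}.
\]
For real $j>n+1$, induction shows that $K_l$ is non-zero with the sign of $(n-2k)^{l-1}$ for $l\ge1$. Thus $K_q$ is a non-zero integer polynomial in $j$ of degree less than $q$. It follows that $|K_q(m_1)|\ge1$ with probability $1-O(n^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:anti} for finite support]
Suppose that, along a sequence of non-exceptional pairs $(n,k)$, the multiplicity vector $\bm$ of $\bY$ is bad with probability at least $\gamma>0$. By Szemer\'edi's theorem \cite{Sze}, there is an integer $B$ such that every subset of $\{0,\ldots,B-1\}$ with at least $\gamma B/2$ elements contains a $d$-term arithmetic progression.

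For fixed $i$, the laws of $\bm$ and $\bm+i\bu$ differ by $o(1)$ in total variation. This has two consequences. With probability at least $\gamma/2-o(1)$, at least $\gamma B/2$ of the vectors $\bm+i\bu$ with $0\le i<B$ are bad. With probability $1-o(1)$, all of these vectors are central and satisfy the inequality of Claim \ref{cl:prog} for every $q\le B$.

So for large $n$ there are a central $\bm'$ and a $q\le B$ satisfying that inequality, such that $\bm'+lq\bu$ is bad for $0\le l<d$. By Lemma \ref{lem:det}(b), $H(\bm'+lq\bu)\le n^{O(1)}H(\bm')$. Therefore
\[
\max_{0\le l\le d+1}|e(\bm'+l\bu)|\le\xi^2n^{O(1)}H(\bm'),
\]
which contradicts Claim \ref{cl:window}.
\end{proof}

\section{Comments and Open Problems}

\begin{remark}
Theorem \ref{thm:sharp} needs some assumption on the tail. Let $Y$ equal each of $\pm e^{4^j}$ with probability $2^{-j-1}$, for $j\ge1$, and take $n=2^j$. With probability bounded below, the two largest entries are $\pm e^{4^j}$ and all others have modulus at most $e^{4^{j-1}}$. Then $|e_1(\bY)|\le ne^{4^{j-1}}$, while $H_1(\bY)\ge e^{4^j}/4$.
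\end{remark}

\begin{remark}
Suppose that $Y\neq0$ almost surely and $\E\log^2|Y|<\infty$. By Lemma \ref{lem:det}(b), replacing $Y_i$ by $Y_i'$ changes $\log H_k$ by at most $C\log n+\big|\log|Y_i/Y_i'|\big|$. The Efron--Stein inequality then gives $\operatorname{Var}\log H_k(\bY)=O(n\log^2n)$. Under the hypotheses of Theorem \ref{thm:sharp}, the fluctuations of $\log|e_k(\bY)|$ are therefore $O(\sqrt n\log n)$ in probability.
\end{remark}

We have not optimized the powers of $\log n$, but our method does not give a polynomial loss for all laws. It also gives only weak bounds on the failure probability.

\begin{question}
Can $e^{-(\log n)^9}$ in Theorem \ref{thm:sharp} be replaced by $n^{-O(1)}$?
\end{question}

\begin{question}
If $Y\ne0$ almost surely, is $\P(e_k(\bY)=0)=O(n^{-1/2})$ uniformly in $k$ outside the exceptional case?
\end{question}

This rate would be optimal, as $k=1$ shows. For random signs, the second question concerns the integer zeros of Krawtchouk polynomials.

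\end{document}
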